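\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\sF{\mathcal{F}}
\newcommand\sO{\mathcal{O}}
\newcommand\hO{\widehat{\mathcal{O}}}
\newcommand\hA{\widehat{A}}
\newcommand\hM{\widehat{M}}
\newcommand\im{\mathfrak{m}}
\newcommand\ip{\mathfrak{p}}
\newcommand\surj{\twoheadrightarrow}

\begin{document}

\title{A short proof of functorial flatification}
\author{Claude}
\date{Autonomous unpublished manuscript}

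\begin{abstract}
We give a short proof of Rydh's theorem that proper morphisms can be flatified
by blow-ups, functorially for flat base change. Each center is the largest
ideal satisfying a divisibility condition in the completed local rings. The
argument needs only textbook commutative algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Raynaud and Gruson~\cite[Thm.~5.2.2]{RG} showed that a morphism of finite type
becomes flat if one blows up the base suitably and passes to the strict
transform. Hironaka~\cite{Hir} proved an analogue for proper maps of analytic
spaces, and Guignard~\cite{Gui} has given a valuative proof of the algebraic
statement. Recently Rydh~\cite{Rydh} and McQuillan~\cite{McQ} showed that, for
proper morphisms, the blow-ups can be chosen compatibly with base change: flat
base change in the first paper and smooth base change in the second. The
purpose of this note is to give an elementary proof of Rydh's theorem.

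\begin{theoremalpha}[Rydh]\label{T:A}
Let $f\colon X\to S$ be a proper morphism between noetherian schemes and let
$U$ be the union of the open subsets of $S$ over which $f$ is flat. One can
attach to $f$ a finite sequence of blow-ups of $S$, centered outside $U$, along
which the strict transform of $f$ is flat, in a way that commutes with every
flat base change $T\to S$ with $T$ noetherian.
\end{theoremalpha}

If each blow-up is replaced with a principalization of its center, the same
argument gives smooth centers.

\begin{theoremalpha}[Rydh]\label{T:B}
If $S$ is smooth over a field of characteristic zero, there is also such a
sequence which has smooth centers and commutes with smooth base change.
\end{theoremalpha}

We prove both in the full generality of \cite[Thm.~1.1]{Rydh}, that is, for
coherent sheaves and universally closed morphisms of finite type between
noetherian algebraic stacks (Theorem~\ref{T:main}). The \'etalification theorem
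and the other applications in \cite[\S\S2--3]{Rydh} are derived there from this
statement, and we do not repeat them.

\subsection*{On the proof}
For $s\in S$, the completed local ring $\hO_s$ has a smallest ideal $J_s$
modulo which $f$ is flat. This is Hironaka's \emph{flattener}. His strategy,
which Rydh and McQuillan follow and which we follow too, is to make $J_s$
invertible. The fibers of the strict transform then become smaller, and this
can only happen finitely often. The difficulty is that the $J_s$ are not the
completions of a coherent ideal: $J_s$ may define one branch of an irreducible
nodal curve~\cite[Ex.~2]{Hir}.

We blow up
\begin{quote}
\emph{the largest coherent ideal $K\subseteq\sO_S$ such that $K\hO_s$ is a
multiple of $J_s+\Ann(J_s)$ for every $s\in S$},
\end{quote}
take the strict transform, and repeat. There are three things to check.
\begin{enumerate}
\item The flattener exists in the completion along any stratum on which
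generic freeness holds (Lemma~\ref{L:flattener}).
\item The ideal $K$ exists and commutes with flat base change
(Proposition~\ref{P:center}). The reason is that the largest multiple of an
ideal $D$ inside an ideal $I$ is given by a formula, namely $D\cdot(I:D)$.
\item After blowing up $K$, the fiber has shrunk at every point where the
strict transform is still not flat (Lemma~\ref{L:shrink}).
\end{enumerate}
The strata in (i) involve choices. These do no harm, because $K$ is
characterized by maximality.

\subsection*{Remarks}

\subsubsection*{Comparison with the earlier proofs}
Rydh first represents the universal flattening by a monomorphism, using Quot
spaces or Murre's theorem \cite[Prop.~1.5]{Rydh}. He resolves this monomorphism
by a sequence of blow-ups built from its \'etale envelope, a canonical
filtration of $S$, and a flatification theorem for modules by Fitting ideals
\cite[Lem.~1.9, Props.~1.10 and~1.12]{Rydh}. That the fibers shrink is deduced
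from the d\'evissage and the purity theory of Raynaud--Gruson
\cite[Thm.~1.14, Lem.~1.18]{Rydh}. McQuillan also starts from Murre's theorem.
He finds his center by compactifying the universal flattening, which requires
the flattening theorem inductively, and his local analysis uses Weierstrass
preparation. He also treats formal stacks, which we do not.

None of these tools is used here. Apart from descent and the basic properties
of blow-ups, Theorem~\ref{T:A} is deduced from generic freeness, openness of
flatness, the local criterion of flatness and the Artin--Rees lemma.

\subsubsection*{What is borrowed}
The description of the flattener by the coefficients of relations goes back to
\cite[Thm.~4.1.2]{RG} and \cite{Hir}, and the shrinking of fibers is
\cite[Thm.~2.4]{Hir}; see \cite{Sch} and \cite[\S12]{Tei} for rigid and formal
versions of both. A global center that is locally a multiple of the flattener,
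blown up once in each round, is the idea behind McQuillan's \emph{fitted
flatifier}. From Rydh we take the aim of making the flattener either zero or
invertible, the use of schematic closures to pass from one stratum to the next,
and the termination argument. Maximal ideals with a prescribed property are
used by Bakhtary~\cite{Bak} for a different problem, where they give invariance
under isomorphisms.

The new step is Proposition~\ref{P:center}. In addition, the proof of
Lemma~\ref{L:torsion} supplies the elementary argument whose existence is
suggested in \cite[Rmk.~1.19]{Rydh}.

\section{Functorial flatification}

All rings, schemes and algebraic stacks are noetherian and all ideal sheaves are
coherent. We fix a universally closed morphism of finite type $f\colon X\to S$
of algebraic stacks and a coherent $\sO_X$-module $\sF$. Given $T\to S$, we
write $\sF_T$ for the pull-back to $X\times_S T$, and say that $\sF$ is
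\emph{flat over $T$} if $\sF_T$ is $T$-flat. If $T=\Spec R$, we also write $R$
in place of $T$.

The \emph{flat locus} of $\sF$ is the largest open $U\subseteq S$ over which
$\sF$ is flat. The points of $X$ where $\sF$ is not $S$-flat form a closed set
\cite[Thm.~24.3]{Mat}. As $f$ is closed, the image of this set is
$S\smallsetminus U$. In particular, $U$ commutes with flat base change. The
\emph{strict transform} of $\sF$ along $S'\to S$ is the quotient of $\sF_{S'}$
by the sections that vanish over the inverse image of $U$ (see
Remark~\ref{R:strict}). A sequence of blow-ups is \emph{functorial} for a class
of morphisms $T\to S$ if the sequence attached to $\sF_T$ is the base change of
the one attached to $\sF$, with blow-ups in empty centers omitted.

\begin{theorem}\label{T:main}
There is a finite sequence of blow-ups $S'\to S$, with centers lying over
$S\smallsetminus U$, along which the strict transform of $\sF$ is flat, and
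which is functorial for flat morphisms of noetherian algebraic stacks.

For $S$ smooth over a field of characteristic zero, there is also such a
sequence which has smooth centers and is functorial for smooth morphisms.
\end{theorem}

Theorems~\ref{T:A} and~\ref{T:B} follow by taking $\sF=\sO_X$.

\subsection{Flatteners}
We use the local criterion of flatness in the following form
\cite[Thm.~22.3]{Mat}. Let $B$ be an $A$-algebra, $M$ a finite $B$-module and
$I\subseteq A$ an ideal mapping into the Jacobson radical of $B$. Then $M$ is
$A$-flat if either
\begin{itemize}
\item[(a)] $M/I^nM$ is $A/I^n$-flat for all $n$, or
\item[(b)] $M/IM$ is $A/I$-flat and $I\otimes_A M\to M$ is injective.
\end{itemize}

When $S=\Spec A$, a \emph{chart} of $\sF$ is the finite $B$-module $M$ obtained
by pulling back $\sF$ along a smooth surjection $\Spec B\to X$. For an
$A$-algebra $R$, the sheaf $\sF$ is flat over $R$ exactly when $M\otimes_A R$
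is $R$-flat.

\begin{lemma}\label{L:flattener}
Let $S=\Spec A$ with $A$ complete with respect to an ideal $\ip$. Suppose that
$\sF$ has a chart $M$ such that $M/\ip M$ is a free $A/\ip$-module. Then there
is an ideal $J\subseteq\ip$ such that, for every homomorphism from $A$ to a
local ring $R$ with $JR\neq R$,
\[
\sF\text{ is flat over }R\iff JR=0.
\]
\end{lemma}

It will be important that $\ip R=R$ is allowed.

\begin{proof}
Let $(m_e)_{e\in E}$ be elements of $M$ lifting a basis of $M/\ip M$. Let $L$ be
the module of families $(a_e)\in A^E$ that tend to zero, meaning that for each
$n$ all but finitely many $a_e$ lie in $\ip^n$. Let
$\hM=M\otimes_B\widehat{B}$ be the $\ip$-adic completion. The map
\[
L\to\hM,\qquad (a_e)\mapsto \textstyle\sum_e a_em_e,
\]
is surjective by successive approximation. Let $N$ be its kernel and let $J$ be
the ideal generated by all coordinates of all elements of $N$. Then
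$J\subseteq\ip$ because the $m_e$ are independent modulo $\ip$.

If an element of $L$ has all its coordinates in an ideal $I$, then it lies in
$IL$. Indeed, the Artin--Rees lemma gives $r$ with
$I\cap\ip^{n+r}\subseteq\ip^nI$ for all $n$, so the coordinates can be expressed
in a finite set of generators of $I$ with coefficients that tend to zero. In
particular $N\subseteq JL$, and for each $n$ the module
\[
M/(J+\ip^n)M\cong L/(J+\ip^n)L\cong\bigl(A/(J+\ip^n)\bigr)^{\oplus E}
\]
is free over $A/(J+\ip^n)$. By (a), $M/JM$ is $A/J$-flat at every prime of $B$
containing $\ip B$. So the flat locus of $\sF_{A/J}$ contains $V(\ip)$, and
hence every closed point. Thus $\sF$ is flat over $A/J$, which proves the
implication from right to left.

Conversely, suppose that $M\otimes_A R$ is $R$-flat. Then so is
$\hM\otimes_A R$, since $\widehat{B}$ is $B$-flat. Let $L'=L\otimes_A R$ and
let $N'\subseteq JL'$ be the image of $N\otimes_A R$. As
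$L'/N'=\hM\otimes_A R$ is flat, we have
\[
N'=N'\cap JL'=JN'.
\]
Applying the coordinate maps $L'\to R$ gives $JR=J^2R$. Hence $JR=0$ by
Nakayama's lemma.
\end{proof}

Now let $S$ be arbitrary and let $(R,\im)$ be a complete local ring over $S$.
The lemma applies to $\sF_R$ with $\ip=\im$ and gives an ideal
$J_R\subseteq\im$, the \emph{flattener}. It is the smallest ideal such that
$\sF$ is flat over $R/J_R$, so it does not depend on any choices. Put
\[
D_R=J_R+\Ann(J_R).
\]
Then $D_R=R$ if and only if $J_R=0$, that is, if and only if $\sF$ is flat
over~$R$. For a point $t$ of an $S$-scheme, we denote the completed local ring
by $\hO_t$ and these two ideals by $J_t$ and $D_t$.

Let $A$ and $J$ be as in Lemma~\ref{L:flattener} and let $A\to R$ be a
homomorphism to a complete local ring with $JR\neq R$. Applying the lemma to the
quotients of $R$, and recalling that annihilators of ideals commute with flat
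base change, we get
\begin{equation}\label{E:bc}
JR=J_R,\qquad\text{and}\qquad
\bigl(J+\Ann(J)\bigr)R=D_R\ \text{ if $R$ is $A$-flat}.
\end{equation}
This applies in particular to any local homomorphism $A\to R$ of complete local
rings over $S$, with $J=J_A$.

\subsection{The center}
A \emph{multiple} of an ideal $D$ is an ideal of the form $DH$ with $H$ an
ideal. Every ideal $I$ contains a largest multiple of $D$, namely
\[
\lfloor I\rfloor_D:=D\cdot(I:D),
\]
and the formula shows that $\lfloor I\rfloor_D$ commutes with flat base change.

We say that an ideal $H$ on an $S$-scheme $T$ is \emph{adapted} if $H\hO_t$ is
a multiple of $D_t$ for every $t\in T$. By~\eqref{E:bc}, flat pull-backs of
adapted ideals are adapted.

\begin{proposition}\label{P:center}
If $S$ is a scheme, then it has a largest adapted ideal $K_S$. For every flat
morphism of schemes $T\to S$ we have $K_T=K_S\sO_T$. The zero set of $K_S$ is
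$S\smallsetminus U$.
\end{proposition}

\begin{proof}
Call an ideal $K$ on an open subscheme $V\subseteq S$ \emph{universal} if it is
adapted and, for every flat $T\to V$, all adapted ideals on $T$ are contained in
$K\sO_T$. The first two assertions say that $S$ has a universal ideal.
Universal ideals are unique and universality is Zariski-local, so there is a
largest open $V\subseteq S$ that has a universal ideal $K$.

Suppose that $V\neq S$. We reach a contradiction by constructing a universal
ideal near a generic point of $S\smallsetminus V$. Shrink $S$ around this point
so that $S=\Spec A$ and $S\smallsetminus V=V(\ip)$ with $\ip$ prime. By generic
freeness \cite[Thm.~24.1]{Mat}, we can also assume that $M/\ip M$ is
$A/\ip$-free for a chart $M$. Let $\hA$ be the $\ip$-adic completion, let
$J\subseteq\ip\hA$ be the ideal that Lemma~\ref{L:flattener} gives for
$\sF_{\hA}$, and put $D=J+\Ann(J)$.

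Let $j\colon V\to S$ be the inclusion and let $I\subseteq A$ be the kernel of
$\sO_S\to j_*(\sO_V/K)$. Then $I|_V=K$. Since $j_*$ commutes with flat base
change and $K$ is universal,
\begin{equation}\label{E:bound}
\text{for $T\to S$ flat, every adapted ideal on $T$ is contained in $I\sO_T$.}
\end{equation}

We first show that $P:=\lfloor I\hA\rfloor_D$ \textbf{descends to $A$}. Let $R$
be the completed local ring of $\Spec\hA$ at a point over $V$. Since $K$ is
adapted and $\hA$ is $A$-flat, $IR$ is a multiple of $D_R$. By~\eqref{E:bc}, the
ideal $DR$ is either $D_R$ or $R$. In both cases
$PR=\lfloor IR\rfloor_{DR}=IR$. Hence $I\hA/P$ is supported on $V(\ip\hA)$, so
$\ip^nI\hA\subseteq P\subseteq I\hA$ for some $n$. As
$I/\ip^nI=I\hA/\ip^nI\hA$, there is an ideal $K'\subseteq A$ with
\[
\ip^nI\subseteq K'\subseteq I\qquad\text{and}\qquad K'\hA=P.
\]

We now show that $K'$ \textbf{is universal}. Let $T\to S$ be flat. Both
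conditions in the definition can be tested in the rings $R=\hO_t$ for $t\in T$,
and they hold at points over $V$ because $K'|_V=K$. If $t$ lies over $V(\ip)$,
then $A\to R$ extends by continuity to $\hA\to R$. This map is flat by (a), and
$JR\subseteq\ip R\neq R$. So $DR=D_R$ by~\eqref{E:bc}, and
\[
K'R=\lfloor IR\rfloor_{D_R}.
\]
This is a multiple of $D_R$; taking $T=S$, we see that $K'$ is adapted. If $H$
is any adapted ideal on $T$, then $HR$ is a multiple of $D_R$ which lies in $IR$
by~\eqref{E:bound}, so $HR\subseteq K'R$. Thus $K'$ is universal, and we have
our contradiction.

Finally, $D_s$ is the unit ideal exactly when $s\in U$. So every adapted ideal
vanishes on $S\smallsetminus U$, whereas $\sO_U$ is adapted and
$K_S|_U=K_U=\sO_U$.
\end{proof}

If $S$ is a stack, choose a smooth presentation $W\to S$ by a scheme. By the
proposition, the two pull-backs of $K_W$ to $W\times_S W$ agree, as they do so
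on an \'etale cover by a scheme. So $K_W$ descends to an ideal
\[
K(\sF)\subseteq\sO_S
\]
with zero set $S\smallsetminus U$. Given a flat morphism of stacks $T\to S$ and
a presentation $W'\to T$, the same comparison on $W'\times_S W$ shows that
$K(\sF_T)=K(\sF)\sO_T$. In particular, $K(\sF)$ does not depend on $W$.

\begin{example}
Let $X=S=\Spec k[x,y]/(xy)$ and $\sF=\sO_S/(x)$. The flattener at the origin is
$(x)$. It vanishes on a whole branch, although $\sF$ is flat away from the
origin. This is why the annihilator is included: here $K(\sF)=(x,y)$.
\end{example}

\begin{example}
In $S=\Spec k[x,y,z]$, blow up the line $C_1=V(x,z)$ and then the strict
transform of $C_2=V(y,z)$, and call the result $X$. The flattener of $\sO_X$ is
$(x,z)$ at all points of $C_1$ and $(y,z)$ at the remaining points of $C_2$
\cite[Ex.~1.13]{Rydh}. Hence
\[
K(\sO_X)=\lfloor (xy,z)\rfloor_{(x,z)}=(x,z)(y,z).
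\]
Unlike the flattener at the origin, this ideal is symmetric in the two lines.
So it still makes sense in Hironaka's example, where $C_1$ and $C_2$ are the two
branches of one nodal curve.
\end{example}

\subsection{Shrinking the fibers}

\begin{lemma}\label{L:torsion}
Let $(R,\im)$ be a complete local ring over $S$ and let $M$ be a chart of
$\sF_R$. If $J_R=aR\neq 0$, then $a$ kills an element of
$M\smallsetminus\im M$.
\end{lemma}

\begin{proof}
Suppose not. If $am\in a\im M$, say $am=am'$ with $m'\in\im M$, then $a$ kills
$m-m'$, so $m\in\im M$. In other words, the map
\[
(aR/a\im)\otimes_R M\cong M/\im M\xrightarrow{\ a\ }M/a\im M
\]
is injective. As $M/aM$ is $R/aR$-flat and $aR/a\im$ is a square-zero ideal of
$R/a\im$, criterion (b) shows that $M/a\im M$ is $R/a\im$-flat. This contradicts
the minimality of $J_R$, since $a\im\subsetneq aR$.
\end{proof}

\begin{lemma}\label{L:shrink}
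Let $S'\to S$ be a morphism of schemes such that $K(\sF)\sO_{S'}$ is invertible,
and let $\sF'$ be the strict transform of $\sF$. If $s'\in S'$ is not in the
flat locus of $\sF'$, then $\sF_{\kappa(s')}\surj\sF'_{\kappa(s')}$ is not
injective.
\end{lemma}

\begin{proof}
Let $s\in S$ be the image of $s'$, let $R=\hO_{s'}$ and let $M$ be a chart of
$\sF_R$. Write $K(\sF)R=cR$ with $c$ a non-zero divisor. The corresponding chart
of $\sF'_R$ is the quotient of $M$ by its $c$-power torsion.

Since $K(\sF)$ is adapted, $cR=D_sH$ for an ideal $H\subseteq R$. This product
is generated by elements $ah$ with $a\in J_s\cup\Ann(J_s)$ and $h\in H$. As $R$
is local, one of them generates $cR$. So we may assume that $c=ah$, and then $a$
and $h$ are non-zero divisors on $R$.

If $a\in\Ann(J_s)$, then $J_R=J_sR=0$. Then $M$ is flat and has no $c$-torsion,
so $\sF'_R=\sF_R$ is flat, contrary to the choice of $s'$. Thus $a\in J_s$. From
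$hJ_sR\subseteq cR=haR$ we get $J_R=J_sR=aR$. Lemma~\ref{L:torsion} now gives an
element of $M$ that is killed by $c$ and is non-zero in
$M\otimes_R\kappa(s')$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Start with $S_0=S$ and $\sF_0=\sF$. Let $S_{n+1}\to S_n$ be the blow-up of
$K(\sF_n)$ and let $\sF_{n+1}$ be the strict transform of $\sF_n$. This tower
commutes with flat base change, because the centers, blow-ups and strict
transforms do. The zero set $Z_n$ of $K(\sF_n)$ is the complement of the flat
locus of $\sF_n$. Nothing changes outside $Z_n$, so $Z_{n+1}$ maps into $Z_n$.
In particular, all centers lie over $S\smallsetminus U$.

We claim that $Z_n$ is empty for large $n$. By functoriality we can assume that
$S$ is a scheme. Suppose that no $Z_n$ is empty. For fixed $n$, the images in
$S_n$ of the $Z_m$, $m\geq n$, form a decreasing sequence of non-empty closed
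sets. It stabilizes at a non-empty set $Y_n\subseteq Z_n$, and $Y_{n+1}\to Y_n$
is surjective. So we can choose points $s_n\in Y_n$ with $s_{n+1}\mapsto s_n$.
Let $\kappa$ be the union of the fields $\kappa(s_n)$. By
Lemma~\ref{L:shrink}, the kernels of the surjections
$\sF_\kappa\surj(\sF_n)_\kappa$ increase strictly with $n$. This is impossible,
as $\sF_\kappa$ is coherent and $X\times_S\Spec\kappa$ is noetherian.

We stop at the first $n$ with $Z_n=\emptyset$ and put $S'=S_n$. Then $\sF_n$ is
flat, and it remains to identify it with the strict transform of $\sF$. Blow-ups
preserve effective Cartier divisors, so $K(\sF)\sO_{S'}$ is invertible. Its zero
set is the complement of the inverse image of $U$. Hence the flat sheaf $\sF_n$
has no non-zero section that vanishes over $U$. Since $\sF_{S'}\surj\sF_n$ is an
isomorphism over $U$, its kernel consists exactly of the sections that vanish
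there. This proves the first part.

For the second part we use functorial principalization
\cite[Thm.~1.3]{BM}, \cite[Thms.~3.26 and~3.35]{Kol}. Let $K$ be an ideal with
nowhere dense zero set on a smooth scheme of finite type over a field of
characteristic zero. Then there is a finite sequence of blow-ups, with smooth
centers lying over $V(K)$, that makes $K$ invertible and is functorial for
smooth morphisms. By descent, the same holds on smooth stacks. We now let
$S_{n+1}\to S_n$ be the principalization of $K(\sF_n)$. This is allowed because
$S_n$ is smooth, so that $Z_n$ is nowhere dense by generic freeness. The
resulting tower is functorial for smooth morphisms. The rest of the argument is
unchanged: it only used that $S_{n+1}\to S_n$ is a sequence of blow-ups centered
over $Z_n$ that makes $K(\sF_n)$ invertible.
\end{proof}

\begin{remark}\label{R:strict}
The usual definitions of the strict transform agree with ours. In the first part
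of the proof, $\sF_{n+1}$ is the pull-back of $\sF_n$ modulo the sections
supported on the exceptional divisor, as in~\cite{RG}. In~\cite{Rydh} one
divides $\sF_{S'}$ by the sections that vanish over its own flat locus $U'$,
which contains the inverse image of $U$. Since $K(\sF)\sO_{S'}$ is invertible
and $\sF$ is flat over $U'$, a section that vanishes over $U$ also vanishes over
$U'$. So the two quotients coincide.
\end{remark}

\end{document}
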